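\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Invariant trees for postcritically finite rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10, 37F20}

\begin{abstract}
We show that every postcritically finite rational map has an iterate that preserves a finite tree containing the postcritical set. The construction applies to all B\"ottcher expanding Thurston maps with nonempty Fatou set. It also gives invariant graphs for all of their high iterates, which settles a problem raised by Cui, Gao and Zeng and by Floyd, Parry and Pilgrim. An example shows that invariant trees need not exist for all high iterates.
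\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Postcritically finite rational maps can be described by a finite amount of topological data, and it is a long-standing task to find invariant graphs that display these data. For polynomials this is achieved by Hubbard trees \cite{DH,Poi}. A Hubbard tree can be joined to $\infty$ so that it becomes a forward invariant tree through the whole postcritical set. Such a tree is a particularly economical model, because its complement is a single disk on which all inverse branches are defined.

For a general postcritically finite rational map, Cui, Gao and Zeng \cite{CGZ} proved that every high iterate has an invariant \emph{graph} through the postcritical set. Invariant \emph{trees} have been found only for special classes, notably by Hlushchanka \cite{Hlu} for high iterates of maps whose Julia set is the sphere or a Sierpi\'nski carpet. One cannot simply delete edges from an invariant graph, since the remaining edges may be mapped across the deleted ones. This paper constructs invariant trees with no assumption on how the Fatou components touch.

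\begin{definition}[Invariant spanning tree]
Let $f:\Sp\to\Sp$ be a postcritically finite branched cover of degree at least two, with postcritical set $P_f$. A \emph{marked set} is a finite set $P\supset P_f$ with $f(P)\subset P$. An \emph{$f^n$-invariant spanning graph} for $P$ is a finite connected graph $G\subset\Sp$ with vertex set $V\supset P$ such that $f^n(G)\subset G$ and $f^n(V)\subset V$. If $G$ is a tree, it is called an \emph{$f^n$-invariant spanning tree}.
\end{definition}

An invariant spanning tree exhibits $f^n$ as the subdivision map of a finite subdivision rule with a single tile type.

Our arguments are topological. They apply to B\"ottcher expanding Thurston maps (Definition \ref{def:bottcher}), a class that contains all postcritically finite rational maps. For this class the existence of invariant graphs was itself an open problem. It is stated in the introductions of \cite{CGZ} and \cite{FPP}.

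The construction starts from a graph $G$ with two kinds of edges:
\begin{itemize}
\item internal rays of Fatou components that land at marked points;
\item \emph{saturated} arcs, which contain every internal ray that they touch away from its center.
\end{itemize}
For large $n$, a complementary component of $f^{-n}(G)$ consists of a small core with thin sectors along internal rays attached to it. If the core meets a saturated arc, then the sectors also stay close to that arc. Hence the arc can be approximated within $f^{-n}(G)$, even if $G$ has no cycles. Repeated lifting of this approximation converges to an invariant graph.

The first kind of edge leads to a condition on $n$. We call $n$ \emph{non-rotating} for $(f,P)$ if every periodic point $p\in P$ on the boundary of a Fatou component is the landing point of an internal ray whose period under $f^n$ equals that of $p$. There is always an integer $m\geq1$ all of whose positive multiples are non-rotating (Lemma \ref{lem:rays}). Every $n$ is non-rotating if $f$ is hyperbolic and $P=P_f$, or if the Julia set is a Sierpi\'nski carpet.

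\begin{theorem}[High iterates have invariant trees]\label{thm:main}
Let $f$ be a postcritically finite rational map, or more generally a B\"ottcher expanding Thurston map, with nonempty Fatou set. For every marked set $P$ there is an integer $N$ such that the following hold for all $n\geq N$.
\begin{enumerate}
\item There is an $f^n$-invariant spanning graph for $P$.
\item If $n$ is non-rotating, there is an $f^n$-invariant spanning tree for $P$.
\end{enumerate}
\end{theorem}

When the Fatou set is empty and $P=P_f$, both statements are known \cite{BM,Hlu}. This gives the following.

\begin{corollary}[Trees for all rational maps]\label{cor:main}
Every postcritically finite rational map $f$ has an iterate with an invariant spanning tree for $P_f$. If $f$ is hyperbolic, then every sufficiently high iterate has one. Every Thurston map that has no Levy cycle and is not doubly covered by a torus endomorphism has an iterate that is combinatorially equivalent to a map with an invariant spanning tree.
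\end{corollary}

The condition on $n$ in Theorem \ref{thm:main}(2) cannot be dropped.

\begin{theorem}[Rotation can obstruct trees]\label{thm:example}
For every odd prime $q$ there is a postcritically finite rational map $f$ of degree $2q+1$ such that $f^n$ has an invariant spanning tree for $P_f$ if and only if $q$ divides $n$.
\end{theorem}

\subsection{Structure of this paper}
Section \ref{sec:known} collects the basic properties of B\"ottcher expanding maps and reviews earlier work on invariant graphs.

Section \ref{sec:saturated} constructs saturated arcs and assembles them into the initial graph. The main tool is Moore's triod theorem.

Section \ref{sec:approx} approximates this graph within its own preimage.

Section \ref{sec:invariant} passes to the limit. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in \ref{subsec:construction}, and Theorem \ref{thm:example} is proved in \ref{subsec:example}.

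\section{Known results about B\"ottcher expanding maps}\label{sec:known}

A \emph{Thurston map} is an orientation-preserving postcritically finite branched cover $f:\Sp\to\Sp$ of degree at least two. We write $A\subset P_f$ for the union of the cycles that contain a critical point. The \emph{Fatou set} is the set of points whose orbits converge to $A$, and its complement is the \emph{Julia set} $J$. Distances are spherical, and $\Nb_\delta(X)$ is the open $\delta$-neighborhood of $X$.

\begin{definition}[B\"ottcher expanding map \cite{BD}]\label{def:bottcher}
A Thurston map is \emph{B\"ottcher expanding} if it expands a complete length metric on $\Sp\setminus A$, and its first return map near each point of $A$ is conjugate to a power map near $0$.
\end{definition}

Postcritically finite rational maps are B\"ottcher expanding for the orbifold metric. We use only the following three properties of this class. They are classical for rational maps \cite{Mil}. For the general case see \cite[Section 4.2]{BD} and \cite[Section 2]{FPP}; the third property is \cite[Lemma 2.3]{FPP}.

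\begin{proposition}[Basic properties]\label{prop:basic}
Let $f$ be B\"ottcher expanding. For $a\in A$, let $U_a$ be the Fatou component containing $a$.
\begin{enumerate}
\item There are homeomorphisms $\phi_a:(\D,0)\to(U_a,a)$ that extend continuously to $\ol\D$ and satisfy $f(\phi_a(z))=\phi_{f(a)}(z^k)$, where $k=\deg_af$.
\item Every point outside $A$ has a neighborhood $W$ such that the largest diameter of a component of $f^{-n}(W)$ tends to $0$ as $n\to\infty$.
\item If $p\in\partial U_a$ is preperiodic, then $\phi_a^{-1}(p)$ is finite.
\end{enumerate}
\end{proposition}

From now on $f$ is B\"ottcher expanding with $A\neq\emptyset$, and $P$ is a marked set.

The only preperiodic point in $U_a$ is $a$. Hence the maps $\phi_a$ lift to all Fatou components. Each component contains exactly one preperiodic point $c$, its \emph{center}. We denote the component by $U_c$, and we choose parametrizations $\phi_c:\ol\D\to\ol{U_c}$ so that (1) holds for all centers. A \emph{ray} is an arc
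\[
\phi_c\big(\{re^{i\theta}:0\leq r\leq1\}\big).
\]
It has center $c$ and angle $\theta$, and it \emph{lands} at $\phi_c(e^{i\theta})\in J$. The map $f$ sends each ray homeomorphically onto a ray. A point of $J$ is \emph{accessible} if a ray lands there, and \emph{buried} otherwise. Every ray landing at $f(x)$ lifts to a ray landing at $x$.

\begin{lemma}[Shrinking]\label{lem:shrink}
Let $\eps>0$.
\begin{enumerate}
\item Let $\psi:\ol\D\to\Sp\setminus A$ be continuous. For all large $n$, every continuous lift of $\psi$ under $f^n$ has image of diameter less than $\eps$.
\item Only finitely many Fatou components have diameter at least $\eps$.
\item For all large $n$ the following holds. If $c$ is a center and $\Lambda\subset\ol\D$ is an arc of a circle about $0$ with angular length at most $2\pi/\deg_cf^n$, then $\phi_c(\Lambda)$ has diameter less than $\eps$.
\end{enumerate}
\end{lemma}

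\begin{proof}
For (1), cover $\ol\D$ by finitely many connected open sets, each mapped by $\psi$ into a neighborhood as in Proposition \ref{prop:basic}(2). Their images under any lift are uniformly small.

For (2), let the generation of a center $c$ be the least $n$ with $f^n(c)\in A$. Each generation is finite. Choose $n_0\geq1$ so that no center of generation at least $n_0$ is postcritical. If $c$ has generation $n\geq n_0$, then $\phi_c$ is a lift under $f^{n-n_0}$ of some $\phi_{c'}$ with $c'$ of generation $n_0$. Now apply (1).

By (2), it suffices to prove (3) for a single center $c$. In this case it holds because $\phi_c$ is uniformly continuous and $\deg_cf^n\to\infty$.
\end{proof}

Let $\RR_P$ be the set of all rays that land at points of $P$. It is mapped into itself by $f$.

\begin{lemma}[Rays at marked points]\label{lem:rays}
The set $\RR_P$ is finite, and there is an $m\geq 1$ all of whose positive multiples are non-rotating. If $n$ is non-rotating, there is a subset $\RR\subset\RR_P$ with $f^n(\RR)\subset\RR$ that contains exactly one ray landing at each accessible point of $P$.
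\end{lemma}

\begin{proof}
Consider the rays landing on a cycle in $J$. By Proposition \ref{prop:basic}(3), only finitely many of them have their center in $A$, and each of the others is eventually mapped to one of these. Since $f$ is locally injective along the cycle, it acts injectively on these rays. They are therefore all periodic and finite in number. Taking preimages shows that $\RR_P$ is finite. For $m$ we take a common multiple of the periods of the periodic rays in $\RR_P$.

Now let $n$ be non-rotating. For each $f^n$-cycle of accessible points in $P$, choose an $f^n$-cycle of rays of the same length that lands on it. At a non-periodic accessible point $p\in P$ choose, by induction on the preperiod, a lift of the ray chosen at $f^n(p)$.
\end{proof}

We close this section with a short history. Invariant spanning trees are available for polynomials \cite{DH,Poi} and for critically fixed rational maps \cite{CGNPP}. Shepelevtseva and Timorin \cite{ST} studied them for quadratic Thurston maps and showed how they encode the combinatorial class. Cannon, Floyd and Parry \cite{CFP2} asked which rational maps without periodic critical points come from subdivision rules with one tile type. They proved that all but finitely many conjugacy classes of Latt\`es maps with four postcritical points do, and they found a quadratic exception. Hlushchanka \cite{Hlu} proved that every sufficiently high iterate of an expanding Thurston map has an invariant spanning tree for $P_f$, and proved the same for rational maps with Sierpi\'nski carpet Julia set.

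More is known about graphs with cycles. Invariant Jordan curves for high iterates were constructed by Bonk and Meyer \cite{BM} and by Cannon, Floyd and Parry \cite{CFP1} when the Fatou set is empty, and by Gao, Ha\"issinsky, Meyer and Zeng \cite{GHMZ} for carpets. Cui, Gao and Zeng found invariant graphs for high iterates of all postcritically finite rational maps \cite{CGZ}, and later also graphs inside the Julia set \cite{CGZ2}. The graphs in \cite{CGZ} contain all rays at their periodic Julia vertices, and periodic centers are required not to be cut points, so they have cycles in general. For B\"ottcher expanding maps, Floyd, Parry and Pilgrim \cite{FPP} obtained graphs that are invariant up to isotopy.

We follow the scheme of \cite{BM,CFP1,GHMZ,CGZ}, which is to approximate a graph within its preimage, lift, and take a limit. Rerouting an arc through the centers of Fatou components goes back to \cite{DH} and is also used in \cite{CGZ}. Periodic rays and their lifts are used to attach Julia points to a graph in \cite{LMS,CGZ,FPP}. The additional point here is that a generic arc can be rerouted into a saturated one, and that saturation makes the approximation work without any cycles in the graph.

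\section{Admissible graphs from generic arcs}\label{sec:saturated}

\subsection{Saturated arcs}

\begin{definition}[Saturated set]
A set $X\subset\Sp$ is \emph{saturated} if it contains every ray that meets $X$ in a point other than the center of that ray.
\end{definition}

Unions of saturated sets are saturated. A saturated arc cannot touch the boundary of a Fatou component without passing through its center. It must also avoid all points where three rays land, or two rays of the same component. The next definition excludes the corresponding accidents for an arbitrary arc.

Let $\alpha:[0,1]\to\Sp$ be an arc and let $\UU$ be a finite set of Fatou components. The left side of $t\in(0,1)$ is \emph{$\UU$-clear} if $\alpha((t-\eps,t))$ is disjoint from $\bigcup_{U\in\UU}\ol U$ for some $\eps>0$. The right side is treated in the same way.

\begin{definition}[Generic arc]
The arc $\alpha$ is \emph{generic} if for every finite $\UU$ and every $t\in(0,1)$ with $\alpha(t)\in J$,
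\begin{equation}\label{eq:generic}
\#\{\text{rays of $\UU$ landing at }\alpha(t)\}+\#\{\text{$\UU$-clear sides of }t\}\leq2.
\end{equation}
\end{definition}

A \emph{triod} is a union of three arcs that share an endpoint and are otherwise disjoint. By a theorem of Moore \cite{Moo}, every family of pairwise disjoint triods in $\Sp$ is countable.

\begin{lemma}[Existence of generic arcs]\label{lem:generic}
Every uncountable family of arcs with pairwise disjoint interiors contains a generic arc.
\end{lemma}

\begin{proof}
There are only countably many sets $\UU$. If the lemma fails, then uncountably many arcs $\alpha$ of the family violate \eqref{eq:generic} for the same $\UU$, each at some point $x_\alpha\in J$. Put $K=\bigcup_{U\in\UU}\ol U$.

There is a triod with vertex $x_\alpha$ each of whose arms is of one of two types. Either it is the outer half of a ray of $\UU$, or it is a subarc of the interior of $\alpha$ that meets $K$ only in $x_\alpha$. The points $x_\alpha$ are distinct. Arms of the first type lie in $K$, meet $J$ only in their landing points, and are disjoint when these points differ. Arms of the second type are disjoint for different $\alpha$. So the triods are pairwise disjoint, which contradicts Moore's theorem.
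\end{proof}

\begin{proposition}[Saturated arcs from generic arcs]\label{prop:arc}
Let $\alpha$ be a generic arc each of whose endpoints is a center or a buried point. Then there is a saturated arc $\gamma$ with the same endpoints such that $\gamma\cap J\subset\alpha$.
\end{proposition}

\begin{proof}
Enumerate the Fatou components as $U_1,U_2,\dots$, and put $S_0=[0,1]$. Suppose the compact set $S_{j-1}$ has been defined. If $S_{j-1}\cap\alpha^{-1}(\ol{U_j})$ is nonempty, let $s_j$ and $t_j$ be its minimum and maximum and put $I_j=(s_j,t_j)$. Otherwise put $I_j=\emptyset$. Define
\[
S_j=S_{j-1}\setminus I_j,\qquad S=\bigcap_jS_j.
\]
We call the components of $[0,1]\setminus S$ \emph{gaps}.

If $i<j$, then the endpoints of $I_j$ are not in $I_i$, so $I_j$ either contains $I_i$ or is disjoint from it. By Lemma \ref{lem:shrink}(2) and the injectivity of $\alpha$, only finitely many $I_j$ are longer than any given positive number. Hence the gaps are exactly the maximal nonempty intervals $I_j$.

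We will use the following observation. If $t\in S$ and none of $I_1,\dots,I_{j-1}$ adjoins $t$ on a given side, then $S_{j-1}$ contains a neighborhood of $t$ on that side. Moreover, $I_j$ can adjoin $t$ only if $\alpha(t)\in\ol{U_j}$.

In particular, if $t\in S$ and $\alpha(t)\in U_j$, then $S_{j-1}$ contains a neighborhood of $t$ in $[0,1]$. For $0<t<1$ this would give $t\in I_j$, which is impossible. Thus $\alpha(S\cap(0,1))\subset J$. For $t\in\{0,1\}$ it shows that $I_j$ adjoins $t$. No other interval does, so $I_j$ is a gap.

\emph{Claim.} Let $t\in S\cap(0,1)$ and $x=\alpha(t)$. Whenever $x\in\partial U_j$, exactly one ray of $U_j$ lands at $x$, and $I_j$ is a gap adjoining $t$. Different indices $j$ give different gaps.

By \eqref{eq:generic}, at most two rays land at $x$. Let $i$ be the least index with $x\in\partial U_i$. Then $S_{i-1}$ contains a neighborhood of $t$. Since $t\in[s_i,t_i]\setminus I_i$, we may assume by symmetry that $t=s_i$. The left side of $t$ is then $\{U_i\}$-clear. By \eqref{eq:generic}, only one ray of $U_i$ lands at $x$, and the right side of $t$ is not $\{U_i\}$-clear. Hence $t_i>t$, and $I_i$ adjoins $t$ on the right.

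Suppose that $x\in\partial U_j$ for a second index $j>i$. Then exactly one ray of $U_j$ lands at $x$, and $S_{j-1}$ contains a left neighborhood of $t$. By \eqref{eq:generic}, the left side of $t$ is not $\{U_i,U_j\}$-clear. So $\alpha^{-1}(\ol{U_j})$ accumulates at $t$ from the left, and $s_j<t$. As $t\notin I_j$, we get $t_j=t$, so $I_j$ adjoins $t$ on the left.

No further interval adjoins $t$. Since $t\in S$, the intervals just found are maximal. This proves the claim.

Define $\gamma=\alpha$ on $S$. On a gap $I_j$, let $\gamma$ run along a ray from $\alpha(s_j)$ to the center of $U_j$, and then along a ray to $\alpha(t_j)$. If $\alpha(s_j)$ or $\alpha(t_j)$ is the center itself, the corresponding ray is omitted. The path $\gamma$ is continuous by Lemma \ref{lem:shrink}(2). It is injective on $S$ and on each gap, it sends different gaps into different Fatou components, and the image of a gap is disjoint from $\alpha(S)$. Hence $\gamma$ is an arc, and $\gamma\cap J\subset\alpha(S)$.

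If a ray meets $\gamma$ at a non-center point of the Fatou set, it is one of the rays used in the construction. If a ray lands on $\gamma$, the same is true by the claim. Thus $\gamma$ is saturated.
\end{proof}

\subsection{Admissible graphs}

\begin{definition}[Admissible graph]
A finite connected graph $G\subset\Sp$ with vertex set $V\supset P$ is \emph{admissible} if every vertex outside $P$ is a center and every edge is of one of the following types:
\begin{itemize}
\item a \emph{ray edge}, which is a ray in $\RR_P$;
\item a \emph{free edge}, which is a saturated arc that joins a center either to another center or to a buried vertex of valence one.
\end{itemize}
\end{definition}

\begin{proposition}[Existence of admissible graphs]\label{prop:admissible}
Suppose that $\RR\subset\RR_P$ contains at least one ray landing at each accessible point of $P$. Then there is an admissible graph whose set of ray edges is $\RR$. If $\RR$ contains exactly one ray at each such point, this graph can be taken to be a tree.
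\end{proposition}

\begin{proof}
Let $Q$ consist of the centers in $P$, the centers of the rays in $\RR$, and the buried points of $P$. We construct a saturated finite tree $T\supset Q$ with the following property: all points of $T\cap P\cap J$ are buried leaves, and all other leaves and all branch points are centers.

Start with $T=\{a\}$ for some $a\in A$, and suppose inductively that $y\in Q\setminus T$. The set $W=\Sp\setminus(T\cup P\cup\{y\})$ is open and connected. The point $y$ is an isolated boundary point of $W$, and $a$ can be reached from $W$ along a ray that is not contained in $T$. So some arc from $y$ to $a$ has its interior in $W$. Thickening it gives uncountably many such arcs with disjoint interiors. By Lemma \ref{lem:generic} and Proposition \ref{prop:arc}, there is a saturated arc $\gamma$ from $y$ to $a$ with $\gamma\cap J\subset W\cup\{y\}$.

In particular $\gamma\cap T\cap J=\emptyset$. A non-center Fatou point of $\gamma\cap T$ would lie on a ray contained in both sets, and its landing point would lie in $\gamma\cap T\cap J$. Hence the first point $c$ at which $\gamma$ meets $T$ is a center. Cutting a saturated arc at a center gives saturated arcs. We add the part of $\gamma$ from $y$ to $c$ to $T$. This preserves the required properties, and after finitely many steps $Q\subset T$.

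Take as vertices of $T$ the points of $Q$, the leaves and the branch points. A ray minus its center contains none of these, so every edge of $T$ is saturated. Each edge has a center as an endpoint, since $T$ is connected, contains $a$, and has buried vertices only at leaves. Finally, a ray of $\RR$ meets $T$ only in its center, because $T$ is saturated and does not contain the landing point. So $G=T\cup\bigcup\RR$ is admissible. If the rays in $\RR$ have distinct landing points, then $G$ is a tree.
\end{proof}

\section{Approximating graphs from admissible graphs}\label{sec:approx}

Fix an admissible graph $G$ with vertex set $V$ and set of ray edges $\RR$. We regard $f^{-n}(G)$ as a graph with vertex set $f^{-n}(V)$, so that $f^n$ maps its edges homeomorphically onto edges of $G$.

\subsection{Pieces}

Let $V_0\supset A$ be the set of centers in $V$, and put
\[
D_v=\phi_v\big(\{|z|<\tfrac12\}\big)\quad(v\in V_0),\qquad \Sigma=\Sp\setminus\bigcup_{v\in V_0}D_v.
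\]
By saturation, a free edge $e$ meets $\ol{U_v}$, for $v\in V_0$, only if $v$ is an endpoint of $e$. In that case it meets $\ol{U_v}$ in exactly one ray, whose angle we denote by $\theta_{e,v}$. Hence the sets $e\cap\Sigma$ are pairwise disjoint arcs. They avoid the ray edges and meet $\partial\Sigma$ only in endpoints.

Thicken these arcs to pairwise disjoint closed Jordan disks $C_e\subset\Sigma$ such that:
\begin{itemize}
\item $C_e$ is a neighborhood of $e\cap\Sigma$ in $\Sigma$, and $C_e\cap G=e\cap\Sigma$;
\item $C_e\cap\partial\Sigma$ consists of one arc $\phi_v(\frac12I_{e,v})$ for each endpoint $v\in V_0$ of $e$, where $I_{e,v}\subset\partial\D$ is a closed arc with $\exp(i\theta_{e,v})$ in its interior.
\end{itemize}
The \emph{sector} of $e$ at $v$ is the union of the sets $\phi_v(rI_{e,v})$ for $0\leq r\leq\frac12$. Let $B_e$ be the union of $C_e$ with the one or two sectors of $e$. The sets $B_e$ meet each other and the ray edges only in common endpoints of the corresponding edges.

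\begin{definition}[Pieces]
The \emph{pieces of level $0$} are the disks $C_e$, the arcs $\phi_v(rI_{e,v})$ with $0<r<\frac12$, and the individual points of $V_0\cup\bigcup\RR$. A \emph{piece of level $n$} is a component of the preimage under $f^n$ of a piece of level $0$.
\end{definition}

The pieces of level $n$ are compact, connected and pairwise disjoint, and they cover $f^{-n}(G)$. We write $\Pi_n(z)$ for the one that contains $z$.

A piece of level $n$ is mapped homeomorphically onto a piece of level $0$, with one possible exception. If $e$ has a buried endpoint $p$, then a piece over $C_e$ may be branched over $p$. Such a piece contains exactly one preimage of $p$.

\begin{lemma}[Properties of pieces]\label{lem:pieces}\leavevmode
\begin{enumerate}
\item The intersection of a piece of level $n$ with any subgraph of $f^{-n}(G)$ is connected.
\item The supremum of the diameters of the pieces of level $n$ tends to $0$ as $n\to\infty$.
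\end{enumerate}
\end{lemma}

\begin{proof}
A piece meets $f^{-n}(G)$ in a point, in a subarc of the interior of an edge, or in terminal subarcs of the edges at a single vertex. This gives (1).

For pieces over the arcs $\phi_v(rI_{e,v})$, statement (2) follows from Lemma \ref{lem:shrink}(3). For pieces over $C_e$ it follows from Lemma \ref{lem:shrink}(1). If $C_e$ contains a buried vertex $p$, we first slit $C_e$ from $p$ to its boundary. A piece over $C_e$ is then a union of lifts of the slit disk, all of which contain the same preimage of $p$.
\end{proof}

\subsection{Tiles}

A \emph{tile of level $n$} is a component $\Omega$ of $\Sp\setminus f^{-n}(G)$. Since $G$ is connected and contains $P_f$, every tile of level $n$ is an open disk that $f^n$ maps homeomorphically onto a tile of level $0$. Its boundary is a connected subgraph of $f^{-n}(G)$. Put $\Delta=\bigcup_{a\in A}D_a$. The \emph{core} of $\Omega$ is the closure of $\Omega\setminus f^{-n}(\ol\Delta)$.

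\begin{lemma}[Shape of tiles]\label{lem:tiles}
The largest diameter of a core of level $n$ tends to $0$ as $n\to\infty$. Every point of $\ol\Omega$ outside the core lies on a ray that meets the core and has its center in $f^{-n}(A)$.
\end{lemma}

\begin{proof}
The graph $G$ meets each $\ol{D_a}$ in a nonempty finite union of radii. So a tile $\Omega_0$ of level $0$ meets $\partial\Delta$ in finitely many crosscuts, each of which cuts off a sector of some $D_a$. The remainder $\Omega_0\setminus\ol\Delta$ is a single complementary component of the connected graph $G\cup\partial\Delta$. It is the image of $\D$ under a homeomorphism that extends to a continuous map $\psi:\ol\D\to\Sp\setminus\Delta$.

Composing $\psi|_\D$ with an inverse branch of $f^n$ on $\Omega_0$ gives a map that extends continuously to $\ol\D$, because the fibers of $f^n$ are finite. The cores over $\Omega_0$ are the images of these lifts of $\psi$, so Lemma \ref{lem:shrink}(1) applies.

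The rest of $\ol\Omega$ is covered by lifts of the closed sectors that were cut off. These are again sectors in the coordinates $\phi_c$, with $c\in f^{-n}(A)$, and their outer arcs lie in the core.
\end{proof}

For a free edge $e$, let $\mathcal X_n(e)$ be the set of tiles of level $n$ whose cores meet $e$.

\begin{lemma}[Tiles along a free edge]\label{lem:along}
The closures of the tiles in $\mathcal X_n(e)$ cover $e$. Given $\delta>0$, the following hold for all large $n$ and all $\Omega\in\mathcal X_n(e)$.
\begin{enumerate}
\item $\ol\Omega\subset\Nb_\delta(e)$.
\item If $v\in V_0$ is an endpoint of $e$, then every point of $\ol\Omega\cap\ol{D_v}$ other than $v$ has angle within $\delta$ of $\theta_{e,v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in e\setminus f^{-n}(A)$, and choose a tile $\Omega$ with $z\in\ol\Omega$. By Lemma \ref{lem:tiles}, either $z$ lies in the core, or $z$ is a non-center point of a ray that meets the core. Such a ray is contained in $e$ by saturation. In both cases $\Omega\in\mathcal X_n(e)$. These points $z$ are dense in $e$ and there are finitely many tiles, so the first assertion follows.

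Put $E=e\cap J$. We claim that for small $\eta>0$, every ray that meets $\Nb_\eta(E)$ lies in $\Nb_\delta(e)$, and has angle within $\delta$ of $\theta_{e,v}$ if its center is an endpoint $v$ of $e$.

Take $\eta<\delta/2$. By Lemma \ref{lem:shrink}(2), this settles the claim for all but finitely many centers $c$. Fix one of these. As $\eta\to0$, the compact sets $\phi_c^{-1}(\ol{\Nb_\eta(E)})$ decrease to $\phi_c^{-1}(E)\subset\partial\D$. By saturation, every point of $\phi_c^{-1}(E)$ corresponds to a ray contained in $e$. So for small $\eta$, any ray of $U_c$ that meets $\Nb_\eta(E)$ has angle as close as we wish to that of a ray contained in $e$. The claim follows from the uniform continuity of $\phi_c$. We also take $\eta$ so small that $\Nb_\eta(E)$ avoids all the disks $\ol{D_v}$.

The cores of level $n$ lie in the compact set $f^{-n}(\Sp\setminus\Delta)$, and these sets decrease to $J$. So for large $n$, a core that meets $e$ does so within $\eta/2$ of $E$, and it has diameter less than $\eta/2$. It therefore lies in $\Nb_\eta(E)$. Now (1) and (2) follow from the claim and Lemma \ref{lem:tiles}.
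\end{proof}

\begin{proposition}[Approximation]\label{prop:approx}
There is an integer $N(G)$ with the following property. If $n\geq N(G)$ and $f^n(\RR)\subset\RR$, then $f^n(V)\subset V$, and there is a homeomorphism $h$ from $G$ onto a subgraph of $f^{-n}(G)$ that fixes $V\cup\bigcup\RR$ pointwise and satisfies
\begin{equation}\label{eq:nest}
\Pi_n(h(x))\subset\Pi_0(x)\qquad\text{for all }x\in G.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\delta>0$ so small that the following hold for each free edge $e$. The set $\Nb_{2\delta}(e)\cap\Sigma$ lies in $C_e$. The set $\Nb_\delta(e)$ avoids $\ol{D_u}$ whenever $u\in V_0$ is not an endpoint of $e$. Each $I_{e,v}$ contains all angles within $2\delta$ of $\theta_{e,v}$.

Take $n$ so large that Lemma \ref{lem:along} holds for this $\delta$ and all free edges, that all pieces of level $n$ have diameter less than $\delta$, and that
\[
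f^n(\ol{D_v})\subset\Delta,\qquad 2\pi/\deg_vf^n<\delta\qquad\text{for all }v\in V_0.
\]
Then $f^n(V)\subset P\subset V$. Since $f^n$ is a power map in the coordinate $\phi_v$, we also have:
\begin{enumerate}
\item[(a)] $f^{-n}(G)\cap\ol{D_v}$ is a finite union of radii and contains no vertex other than $v$;
\item[(b)] a piece of level $n$ that meets $\ol{D_v}$ is a point or an arc of a circle $\phi_v(\{|z|=r\})$, of angular length less than $\delta$.
\end{enumerate}

Let $h$ be the identity on $V_0$ and on the ray edges. This set is mapped into itself by $f^n$, and its points are pieces of level $0$. So it lies in $f^{-n}(G)$, and both sides of \eqref{eq:nest} equal $\{x\}$ there.

Let $e$ be a free edge with endpoints $v$ and $w$. The closures of the tiles in $\mathcal X_n(e)$ cover $e$ and each of them meets $e$, so their union is connected. Two of them can meet only in boundary points of the tiles. Hence
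\[
\bigcup_{\Omega\in\mathcal X_n(e)}\partial\Omega
\]
is a connected subgraph of $f^{-n}(G)$. It contains $v$ and $w$, since these are vertices of $f^{-n}(G)$. Let $e'$ be an arc from $v$ to $w$ in this subgraph.

By Lemma \ref{lem:along}, $e'\subset\Nb_\delta(e)$. If $u\in V_0$ is an endpoint of $e$, then by (a) the arc $e'$ meets $\ol{D_u}$ in exactly one radius. Its angle is within $\delta$ of $\theta_{e,u}$. Let $h$ map $e\cap\ol{D_u}$ to this radius, preserving $|\phi_u^{-1}|$. Extend $h$ to any homeomorphism $e\to e'$ that fixes the endpoints.

If $x\in e\cap D_u$ and $x\neq u$, then by (b) the piece $\Pi_n(h(x))$ lies on the same circle as $x$, at angles within $2\delta$ of $\theta_{e,u}$. So it lies in $\Pi_0(x)$. If $x\in e\cap\Sigma$, then $h(x)\in\Sigma$. By (b), a piece that meets some $D_u$ is contained in $D_u$. Therefore
\[
\Pi_n(h(x))\subset\Sigma\cap\Nb_{2\delta}(e)\subset C_e=\Pi_0(x).
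\]
This proves \eqref{eq:nest}. In particular $h(e)\subset B_e$ for every free edge $e$. So the images of different edges meet only in common endpoints, and $h$ is injective.
\end{proof}

\section{Invariant graphs from approximating graphs}\label{sec:invariant}

\subsection{Construction}\label{subsec:construction}

Fix $n$ and $h$ as in Proposition \ref{prop:approx}. Write $F=f^n$ and $\Pi^k=\Pi_{kn}$.

\begin{lemma}[Lifts of $h$]\label{lem:lifts}
For each $k\geq0$ there is a unique continuous map $h_k:F^{-k}(G)\to F^{-k-1}(G)$ such that
\begin{equation}\label{eq:lift}
F^k\circ h_k=h\circ F^k\qquad\text{and}\qquad h_k(z)\in\Pi^k(z)\ \text{ for all }z.
\end{equation}
It is injective, fixes all vertices, and sends subgraphs to subgraphs. Furthermore,
\begin{equation}\label{eq:equiv}
F\circ h_{k+1}=h_k\circ F\qquad\text{and}\qquad\Pi^{k+1}(h_k(z))\subset\Pi^k(z).
\end{equation}
\end{lemma}

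\begin{proof}
We show existence and uniqueness on each edge $\tilde e$ of $F^{-k}(G)$. Put $e=F^k(\tilde e)$. If $e$ is a ray edge, then $h_k$ must be the identity on $\tilde e$.

Let $e$ be a free edge from $v\in V_0$ to $w$. The edge $\tilde e$ begins in a homeomorphic lift of the sector of $e$ at $v$. Condition \eqref{eq:lift} forces the path $h_k|_{\tilde e}$ to begin in the same lift. Since the interior of $h(e)$ avoids $P$, this determines a unique lift of the path $h\circ F^k|_{\tilde e}$.

We check that this lift satisfies \eqref{eq:lift} along all of $\tilde e$. Over $C_e$ it stays in the component of $F^{-k}(C_e)$ that it enters, and this is the piece traversed by $\tilde e$. If $w$ is buried, both paths end at the only preimage of $w$ in this piece. If $w$ is a center, the piece maps homeomorphically onto $C_e$. Then exactly one lift of the sector at $w$ is attached to it, and both paths continue in that lift with equal radial coordinates. Thus $h_k$ exists, is unique on each edge, and fixes the vertices. Each $h_k(\tilde e)$ is a union of edges of $F^{-k-1}(G)$.

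Suppose that $h_k(z)=h_k(z')$ with $z\neq z'$. By \eqref{eq:lift} and the injectivity of $h$, the points $z$ and $z'$ lie in the same piece and have the same image under $F^k$. So they are interior points of two different lifts of an edge $e$ with a buried endpoint. These two lifts begin in different lifts of the sector of $e$. Their images under $h_k$ are therefore different lifts of $h(e)$, and these have disjoint interiors. This contradiction shows that $h_k$ is injective.

If $\tilde e$ is an edge of $F^{-k-1}(G)$, then $F\circ h_{k+1}\circ(F|_{\tilde e})^{-1}$ satisfies \eqref{eq:lift} on the edge $F(\tilde e)$. Uniqueness gives the first part of \eqref{eq:equiv}. Finally, the connected set $\Pi^{k+1}(h_k(z))$ meets $\Pi^k(z)$, and by \eqref{eq:nest} it is mapped by $F^k$ into $\Pi^0(F^k(z))$. This gives the second part.
\end{proof}

\begin{theorem}[Invariant graphs from admissible graphs]\label{thm:limit}
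Let $G$ be an admissible graph with vertex set $V$ and set of ray edges $\RR$. If $n\geq N(G)$ and $f^n(\RR)\subset\RR$, then there is an $f^n$-invariant spanning graph with vertex set $V$ that is isomorphic to $G$.
\end{theorem}

\begin{proof}
Put $H_0=\mathrm{id}_G$ and $H_{k+1}=h_k\circ H_k$. Each $H_k$ is a homeomorphism from $G$ onto a subgraph $G_k$ of $F^{-k}(G)$. By \eqref{eq:equiv}, the compact sets
\[
Y_k(x)=\Pi^k(H_k(x))
\]
decrease with $k$ for each $x\in G$. By Lemma \ref{lem:pieces}(2), their diameters tend to $0$ uniformly in $x$. Hence $H_k$ converges uniformly to a continuous map $H:G\to\Sp$, and $\bigcap_kY_k(x)=\{H(x)\}$. The map $H$ fixes $V$ and the ray edges pointwise, and $H(e)\subset B_e$ for every free edge $e$.

\textbf{Invariance.} We have $F(G_1)\subset G_0$. If $F(G_k)\subset G_{k-1}$, then \eqref{eq:equiv} gives
\[
F(G_{k+1})=F(h_k(G_k))=h_{k-1}(F(G_k))\subset h_{k-1}(G_{k-1})=G_k.
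\]
Since $G_k\to H(G)$ in the Hausdorff metric, $F(H(G))\subset H(G)$. We also know that $F(V)\subset V$.

\textbf{The limit is a graph.} Pieces of the same level are equal or disjoint. So $H(y)=H(x)$ holds if and only if $Y_k(y)=Y_k(x)$ for all $k$. In other words,
\[
H^{-1}(H(x))=\bigcap_kH_k^{-1}\big(Y_k(x)\cap G_k\big).
\]
The sets on the right decrease with $k$, because $Y_{k+1}(y)=Y_{k+1}(x)$ implies $Y_k(y)=Y_k(x)$. They are compact, and they are connected by Lemma \ref{lem:pieces}(1). Hence every fiber of $H$ is connected. The fiber through $x$ lies in $\Pi_0(x)\cap G$, so it is a point or a subarc of a single edge.

On each edge $e$, therefore, $H$ is a continuous map with connected fibers that fixes the two endpoints. Its image is an arc with the same endpoints. Since $H(e)\subset B_e$ for the free edges, the arcs $H(e)$ meet only in common endpoints. So $H(G)$ is a graph isomorphic to $G$.
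\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:rays}, only finitely many sets $\RR$ satisfy the hypothesis of Proposition \ref{prop:admissible}. For each of them let $G_\RR$ be the graph constructed there, and let $N$ be the largest of the numbers $N(G_\RR)$. Let $n\geq N$.

For (1), apply Theorem \ref{thm:limit} with $\RR=\RR_P$. For (2), apply it with the $f^n$-invariant set $\RR$ given by Lemma \ref{lem:rays}. In this case $G_\RR$ is a tree, and so the invariant graph is a tree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $f$ be any B\"ottcher expanding map. If $A\neq\emptyset$, then Theorem \ref{thm:main} and Lemma \ref{lem:rays} give an iterate with an invariant spanning tree. If $A=\emptyset$, then $f$ is an expanding Thurston map in the sense of \cite{BM}, and we use the theorem of Hlushchanka quoted in Section \ref{sec:known}.

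This applies to every postcritically finite rational map. If $f$ is hyperbolic, then $P_f\cap J=\emptyset$, so every $n$ is non-rotating. The last assertion follows from \cite[Theorem A]{BD}, which states that a Thurston map without Levy cycles that is not doubly covered by a torus endomorphism is combinatorially equivalent to a B\"ottcher expanding map.
\end{proof}

\subsection{Example}\label{subsec:example}

Let $q$ be an odd prime. Put $\zeta=e^{2\pi i/q}$ and $b=\frac{2q+1}{2q-1}$, and define
\[
g(z)=z\left(\frac{z^q+b}{bz^q+1}\right)^{2},\qquad f(z)=\zeta g(z).
\]
Both maps have degree $2q+1$. Since $g(\zeta z)=\zeta g(z)$, we have $f^n=\zeta^ng^n$. Using $2q(b-1)=b+1$, one computes
\begin{equation}\label{eq:logder}
\frac{zg'(z)}{g(z)}=\frac{b\,(z^q-1)^2}{(z^q+b)(bz^q+1)}.
\end{equation}
So the $4q$ critical points are the $q$-th roots of unity, each counted twice, together with the $q$ double zeros and the $q$ double poles. Hence
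\[
P_f=\{0,\infty,1,\zeta,\dots,\zeta^{q-1}\}.
\]
The points $0$ and $\infty$ are repelling fixed points of $f$, with multipliers of modulus $b^2$. The roots of unity form a superattracting cycle. Let $U_j$ be the Fatou component containing $\zeta^j$, with indices taken modulo $q$.

By \eqref{eq:logder}, $g$ is an increasing homeomorphism of $(0,\infty)$. Moreover $g(x)>x$ on $(0,1)$ and $g(x)<x$ on $(1,\infty)$. Hence the half-line $L_j=\zeta^j\cdot(0,\infty)$ lies in $U_j$, and $f(L_j)=L_{j+1}$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
If $q$ divides $n$, then $f^n=g^n$. In this case the union of $[1,\infty]$ with the segments $[0,\zeta^j]$ is an invariant spanning tree.

Now suppose that $q$ does not divide $n$, and that $T\supset P_f$ is a finite tree with $F(T)\subset T$, where $F=f^n$. Away from its critical points $F^k$ is locally injective. This implies:
\begin{itemize}
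\item[($*$)] If $S\subset T$ is a subtree, then each leaf of $F^k(S)$ is the image of a leaf of $S$ or of a critical point of $F^k$ in $S$.
\end{itemize}
As in the pruning lemma of \cite{CFP2}, it follows that the subtree spanned by $P_f$ is again invariant. So we may assume that all leaves of $T$ lie in $P_f$.

We claim that no arc $\sigma\subset T$ has its endpoints in $J$ and its interior in $U_j\setminus\{\zeta^j\}$. The set $U_j\setminus\{\zeta^j\}$ is invariant under $F^q$ and contains no critical point of any iterate. So by ($*$), the subtrees $F^{qk}(\sigma)$ would avoid $\zeta^j$ and have all their leaves in $J$. They would also contain points tending to $\zeta^j$ as $k\to\infty$. But $\zeta^j$ has a neighborhood in $T$ that is a star contained in $U_j$. A subtree that meets this star and avoids $\zeta^j$ has a leaf in the star. This proves the claim.

Let $\beta\subset T$ be a short arc with endpoint $0$ that contains no root of unity. By the claim, every component of $\beta\cap U_j$ contains the other endpoint of $\beta$. After shortening $\beta$, we may therefore assume that $\beta\setminus\{0\}$ either lies in one $U_j$ or avoids all of them. In the second case it lies in the open sector between some $L_j$ and $L_{j+1}$.

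Near $0$, the map $F$ is an orientation-preserving homeomorphism. It shifts the indices of the $U_j$ and of these sectors by $n$, which is invertible modulo $q$. So the germs of $\beta,F(\beta),\dots,F^{q-1}(\beta)$ at $0$ are distinct, and $T$ has valence at least $q$ at $0$. The same argument applies at $\infty$.

A tree with two points of valence at least $q$ has at least $2q-2$ leaves. All leaves of $T$ are $q$-th roots of unity, so $2q-2\leq q$. This contradicts $q\geq3$.
\end{proof}

\section{Conclusion}

After passing to an iterate, every postcritically finite rational map preserves a finite tree through its postcritical set. When the Fatou set is nonempty, the tree can be made to contain any finite set of preperiodic points, for instance all critical points. For high iterates, the only possible obstruction is the rotation of internal rays about periodic marked points, and this obstruction does occur. Unlike Hubbard trees, the trees constructed here depend on choices, and the proof gives no explicit bound for $N$. Rotation does not always obstruct, as polynomials show, and it remains to determine exactly when it does.

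\end{document}
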